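\documentclass[leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Pt}{\mathcal P_2}
\newcommand{\Pe}{\widetilde{\mathcal P}_2}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\DE}{\mathcal D_E}
\newcommand{\DA}{\mathcal D_A}
\newcommand{\cc}{\mathsf c}
\newcommand{\kk}{\mathsf k}
\newcommand{\Ham}{\mathsf H}
\newcommand{\G}{\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[The HJB equation of the controlled Dyson problem]{Sharp comparison and classification of solutions for the HJB equation of the controlled Dyson problem}
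\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Hamilton-Jacobi-Bellman equation that Bertucci, Lions and Souganidis associated with the controlled Dyson equation. We prove comparison for semicontinuous sub- and super-solutions, with no modulus of continuity and no growth condition on the sub-solution. The super-solution needs only a lower bound of T\"acklind type, which we show to be optimal. When the running cost grows at most quadratically, solutions are unique without any growth condition. When it is bounded, we find all solutions: a terminal trace, corrected by twice the free entropy, maps them bijectively onto an explicit class of lower semicontinuous functions.
\end{abstract}
\maketitle

\section{Introduction}

The large deviations of the Dyson Brownian motion lead to a Hamilton-Jacobi-Bellman (HJB) equation with a singular drift on the Wasserstein space $\Pt$ of the real line. We find the optimal growth class for its comparison principle and describe all of its solutions. This section presents the problem and the results, whose full statements are Theorems~\ref{thm:comp} and~\ref{thm:class}.

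The controlled Dyson equation is
\begin{equation}\label{dyson}
\partial_s m+\partial_x\big(m(H[m]+\alpha)\big)=0,\qquad H[m](x)=\mathrm{PV}\int_\R\frac{dm(y)}{x-y}.
\end{equation}
For a running cost $F$ and a terminal cost $U_T$, the value function is
\begin{equation}\label{value}
U(\mu,t)=\inf\Big\{\int_t^T\Big[\frac12\int_\R\alpha_s^2\,dm_s+F(m_s)\Big]ds+U_T(m_T)\Big\},
\end{equation}
where $(\alpha,m)$ ranges over the solutions to \eqref{dyson} of finite energy with $m_t=\mu$. The HJB equation is
\begin{equation}\label{hjb}
-\partial_tu+\frac12\int_\R(D_\mu u)^2d\mu-\int_\R D_\mu u\,H[\mu]\,d\mu=F(\mu)\quad\text{in }\Pt\times(0,T).
\end{equation}
The singular term is handled by means of the free entropy
\[
E(\mu)=-\frac12\iint\log|x-y|\,d\mu(x)d\mu(y),\qquad \Pe=\{\mu\in\Pt:E(\mu)<\infty\}.
\]

Bertucci, Lions and Souganidis \cite{BLS} defined viscosity solutions to \eqref{hjb} and proved a comparison principle \cite[Theorem 5.2]{BLS}. It requires both functions to be bounded from below. Near $t=T$, either both must be uniformly continuous, or both must be locally uniformly continuous with the super-solution quadratically coercive. For locally uniformly continuous $F$, they deduced a characterization of $U$ when $U_T$ has the corresponding regularity, and also for the problem of reaching a fixed target in $\Pe$ \cite[Theorems 6.2 and 6.3]{BLS}.

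Throughout this paper we assume only that
\[
F:\Pt\to\R\ \text{ is continuous and bounded from below.}
\]
The behavior of a function at time $T$ is recorded by its \emph{trace}
\begin{equation}\label{trace}
\tr u(\nu)=\liminf_{\mu\to\nu,\ t\uparrow T}\big(u(\mu,t)+2E(\mu)\big).
\end{equation}

Our first result is that an upper semicontinuous sub-solution $u$ and a lower semicontinuous super-solution $v$ with $\tr u\le\tr v$ on $\Pe$ are ordered on $\Pe\times(0,T)$. Nothing more is asked of $u$. Of $v$ we ask that
\begin{equation}\label{lower}
v(\mu,t)\ge-C-\sqrt{M_2(\mu)}\;\theta\big(\sqrt{M_2(\mu)}\big),
\end{equation}
where $M_2$ is the second moment and $\theta:[0,\infty)\to[1,\infty)$ is continuous, nondecreasing and such that
\begin{equation}\label{tack}
\int_0^\infty\frac{dr}{\theta(r)}=\infty.
\end{equation}
For instance, $v\ge-C(1+M_2)$ is allowed with any $C$. Comparison fails for every $\theta$ that violates \eqref{tack}.

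Our second result concerns solutions. If $F\le C(1+M_2)$, a solution is determined by its trace, with no growth condition from above or below. This is false if $1+M_2$ is replaced by any larger power of it. If $F$ is bounded, then $u\mapsto\tr u$ is a bijection from the set of \emph{all} solutions to \eqref{hjb} onto the set of lower semicontinuous $g:\Pt\to(-\infty,\infty]$, not identically $\infty$, such that
\begin{equation}\label{adm}
\inf_{\Pt}\Big(g+\frac{M_2}{2T'}\Big)>-\infty\quad\text{for every }T'\in(0,T).
\end{equation}
We call such $g$ \emph{admissible}. The value function \eqref{value} corresponds to $g=U_T+2E$. Thus the regular and the target problems of \cite{BLS} become instances of one statement about lower semicontinuous terminal costs, Corollary~\ref{cor:value}. Data that are finite at measures of infinite entropy give further solutions. For $F=0$ an example is $M_2(\mu)/(2(T-t))+\frac12\log(T-t)$, whose trace is finite only at $\delta_0$, a state that no control of finite energy can reach.

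These statements are analogues of the theorems of T\"acklind \cite{Ta} and Widder \cite{W} for the heat equation. For Hamilton-Jacobi equations in $\R^d$, unrestricted growth and irregular data were studied by Crandall, Lions and Souganidis \cite{CLS}, Barron and Jensen \cite{BJ} and Str\"omberg \cite{St}. In the theory of \cite{BJ}, the data are attained as a plain lower limit, that is, as in \eqref{trace} without $2E$. We show that for \eqref{hjb} this lower limit does not determine even a bounded solution.

In infinite dimensions, comparison principles with a singular monotone drift were proved by Tataru \cite{Tat}, Feng and Katsoulakis \cite{FK}, and Conforti, Kraaij and Tonon \cite{CKT}; see \cite{CKTT} for existence. Jiang and Keller \cite{JK} treat lower semicontinuous solutions for locally monotone evolution inclusions. Bertucci and Lions \cite{BL2} compare unbounded solutions of stationary equations on Wasserstein spaces without a singular term, assuming a linear lower bound and a continuous sub-solution. To our knowledge, none of these works gives the class \eqref{lower}--\eqref{tack}, uniqueness without growth conditions, or a classification of solutions for \eqref{hjb}.

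The moduli of continuity in \cite{BLS} are needed for the doubling of variables. We argue instead through sub- and super-optimality principles, an idea that goes back to Lions and Souganidis \cite{LS}. This approach uses only small neighborhoods of a single curve, where semicontinuity is enough. The trace comes from the reversibility of the cost, which is familiar from the study of matrix integrals \cite{GZ,Gu}; see also \cite[Section 4.4]{BLS}.

\subsection*{Organization of the paper}
Section~\ref{sec:pre} contains the tools. Section~\ref{sec:traj} is about controlled trajectories, and Section~\ref{sec:val} constructs a value function for each admissible datum. The comparison principle is proved in Section~\ref{sec:comp}. Section~\ref{sec:class} gives the classification and the counterexamples.

\subsection*{Notation and terminology}
The space $\Pt$ carries the distance $W_2$. A measure and its density have the same name. We write $\HH=L^2(0,1)$, with norm $\|\cdot\|$ and inner product $\ip\cdot\cdot$, and $|\cdot|$ for the norm of $\HH\times\R$. Taking quantile functions is an isometry from $\Pt$ onto the closed cone $\KK\subset\HH$ of nondecreasing functions. We identify $X\in\KK$ with its law $\mu$, so that $M_2(\mu)=\|X\|^2$. The sets $\Pt\cap L^3$ and $\Pe$ become dense subsets $\DA$ and $\DE$ of $\KK$.

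A function on $\HH$ or $\HH\times(0,T)$ is $C^{1,1}$ if it has a Lipschitz Fr\'echet derivative. As in \cite{BLS}, the $C^{1,1}$ functions on $\Pt$ or $\Pt\times(0,T)$ are those that depend on $X$ only through its law, and then $D\phi(X)=D_\mu\phi(\mu)\circ X$. Adding a constant $c$ to $F$ and $c(T-t)$ to the unknown, we assume from now on that $F\ge0$.

\section{Preliminary results}\label{sec:pre}

\subsection{The Hilbert transform and the free entropy}
For a probability density $m\in L^3$, Cotlar's identity gives
\begin{equation}\label{cotlar}
\int_\R H[m]^2m\,dx=\frac{\pi^2}3\int_\R m^3dx.
\end{equation}
If also $m\in\Pt$ and $f$ is Lipschitz, the antisymmetry of $H$ gives
\begin{equation}\label{sym}
\int_\R fH[m]\,dm=\frac12\iint\frac{f(y)-f(y')}{y-y'}\,dm(y)dm(y').
\end{equation}

\begin{lemma}\label{lem:stam}
There is $c_1>0$ such that $c_1e^{4E(m)}\le\int H[m]^2m\,dx$ for every probability density $m\in L^3$ with $\int\log(2+|x|)dm<\infty$.
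\end{lemma}
\begin{proof}
Since $\int\log^+(\ell/|x|)dx=2\ell$, Young's inequality gives $2E(m)\le-\log\ell+2\ell\|m\|_{L^2}^2$ for all $\ell>0$. Take $\ell=\|m\|_{L^2}^{-2}$, and use $\|m\|_{L^2}^4\le\int m^3$ and \eqref{cotlar}.
\end{proof}

As in \cite{GZ,Gu}, we regularize with the Cauchy kernel $P_\eps(x)=\eps/(\pi(x^2+\eps^2))$, and write $\nu^\eps=\nu*P_\eps$. For $\mu\in\Pt$ and $b\in L^2(\mu)$,
\begin{equation}\label{cauchy}
\int_\R\frac{|(b\mu)^\eps|^2}{\mu^\eps}dx\le\int_\R b^2d\mu,\qquad
\frac12\iint\frac{P_\eps(x-y)-P_\eps(x-y')}{y-y'}d\mu(y)d\mu(y')=\mu^\eps(x)H[\mu^\eps](x).
\end{equation}
Difference quotients of smooth functions are extended to the diagonal by continuity. The inequality is Cauchy-Schwarz. Both sides of the identity equal $-\frac1{2\pi}\operatorname{Im}G^2$, where $G=\int(x+i\eps-y)^{-1}d\mu(y)=H[\mu^\eps](x)-i\pi\mu^\eps(x)$.

\subsection{The Dyson drift as a subdifferential}
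Set $E=\infty$ on $\HH\setminus\KK$. The next lemma is essentially known; see \cite[Lemma 3.1]{BLS} and, for the $L^3$ regularity, the argument of Belinschi and Bercovici in \cite[Chapter 8]{MS}.

\begin{lemma}\label{lem:A}
The function $E$ is convex and lower semicontinuous on $\HH$, and $E(X)\ge-\|X\|$. Its subdifferential $A=\partial E$ has domain $\DA$, and $AX=-H[\mu]\circ X$. For $X\in\DA$ and $Y\in\KK$,
\begin{equation}\label{Aid}
\ip{AX}X=-\tfrac12,\qquad\ip{AX}1=0,\qquad\ip{AX}Y\le0.
\end{equation}
\end{lemma}
\begin{proof}
On $\KK$ we have $E(X)=-\iint_{\omega>\omega'}\log(X(\omega)-X(\omega'))$. The first claims follow from the convexity of $-\log$, the inequality $r-\log r\ge0$ and Fatou's lemma.

Let $X\in\DA$. Then $E(X)<\infty$ by Lemma~\ref{lem:stam}. Since $\mu$ has no atoms, each $Y\in\KK$ is $f\circ X$ with $f$ nondecreasing. Let $q\ge0$ be the difference quotient of $f$. Approximate $f$, in $L^2(\mu)$ and $\mu$-a.e., by nondecreasing Lipschitz functions. Then \eqref{sym} and Fatou's lemma give $0\le\frac12\iint q\,d\mu d\mu\le\int fH[\mu]d\mu$. Also $\int xH[\mu]d\mu=\frac12$ and $\int H[\mu]d\mu=0$. Hence
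\[
E(Y)-E(X)=-\frac12\iint\log q\,d\mu d\mu\ge\frac12\iint(1-q)\,d\mu d\mu\ge\ip{-H[\mu]\circ X}{Y-X}.
\]
So $-H[\mu]\circ X$ belongs to $\partial E(X)$ and satisfies \eqref{Aid}.

Conversely, if $\partial E(X)\ne\emptyset$, then $\mu$ has no atoms, and every element of $\partial E(X)$ is $b\circ X$ with $b\in L^2(\mu)$. For Lipschitz $f$ and small $|\lambda|$ we have $X+\lambda f(X)\in\KK$. Differentiating $E$ at $\lambda=0$ gives $\int bf\,d\mu=-\frac12\iint\frac{f(y)-f(y')}{y-y'}d\mu d\mu$. For $f=P_\eps(x-\cdot)$ this reads $(b\mu)^\eps=-\mu^\eps H[\mu^\eps]$. By \eqref{cauchy} and \eqref{cotlar}, $\mu^\eps$ is bounded in $L^3$. Thus $\mu\in L^3$, and $b=-H[\mu]$ by \eqref{sym}.
\end{proof}

\subsection{Two facts about $C^{1,1}(\Pt)$}
The first is a smooth variational principle of Borwein-Preiss type \cite{BP}. It replaces the version of Stegall's lemma used in \cite{BLS,BL2}, and its perturbation is itself a test function.

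\begin{lemma}\label{lem:vp}
Let $B\subset\KK\times\R$ be closed and bounded. Let $f:B\to[-\infty,\infty)$ be upper semicontinuous with $\sup f\in\R$, and let $\eta>0$. There is $\Psi\in C^{1,1}(\Pt)$, with $0\le\Psi(X)\le\eta\|X\|^2$ and $\|D\Psi(X)\|\le2\eta\|X\|$, such that $f(X,t)-\Psi(X)$ attains its maximum on $B$.
\end{lemma}
\begin{proof}
Let $\Psi_R(X)=\int_0^1(|X|-R)_+^2$, which tends to $0$ pointwise as $R\to\infty$. Set $f_0=f$, $f_k=f_{k-1}-\eta2^{-k}\Psi_{R_k}$ and $c_k=\sup f_k$. At step $k$, we choose first $z_k=(X_k,t_k)\in B$ and then $R_k>0$ so that $f_k(z_k)>c_{k-1}-\eta4^{-k}$. For $j\ge k$,
\[
c_{k-1}-\eta2^{-k}\Psi_{R_k}(X_j)\ge f_k(z_j)\ge f_j(z_j)>c_{k-1}-\eta\sum_{i\ge k}4^{-i}.
\]
Thus $\Psi_{R_k}(X_j)\le2^{1-k}$, and $(X_j^2)$ is uniformly integrable. By the theorems of Helly and Vitali, a subsequence of $(z_j)$ converges to some $\bar z\in B$. For each $k$, upper semicontinuity gives $f_k(\bar z)\ge\lim_jc_j$. With $\Psi=\eta\sum_k2^{-k}\Psi_{R_k}$ we obtain $(f-\Psi)(\bar z)\ge\lim_jc_j\ge\sup(f-\Psi)$. Finally, $\Psi(X)=\int_0^1\chi(X)$ with $\chi(0)=\chi'(0)=0$ and $0\le\chi''\le2\eta$, which gives the other claims.
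\end{proof}

The second fact approximates linear functions of the quantile. It serves the same purpose as the regularization of $W_2^2$ in \cite{BL}.

\begin{lemma}\label{lem:lin}
For $Y\in\HH$ there are $\ell_n\in C^{1,1}(\Pt)$, with uniformly bounded gradients, such that $\ell_n\to\ip Y\cdot$ uniformly on bounded subsets of $\KK$, and $D\ell_n(X_n)\to Y$ whenever the laws of $X_n\in\KK$ are bounded in $L^3$.
\end{lemma}
\begin{proof}
Let $y$ be Lipschitz on $[0,1]$, and let $\rho$ be a smooth probability density supported in $[-\gamma,\gamma]$. For $X\in\HH$ with law $\mu$, let $\Phi_X$ and $Q_X$ be the distribution and quantile functions of $\mu*\rho$. Set $\ell(X)=\ip y{Q_X}$. If $X\in\KK$, then $\|Q_X-X\|\le\gamma$. By Fubini's theorem,
\[
\ell(X+Z)-\ell(X)=\int_\R\int_{\Phi_{X+Z}(x)}^{\Phi_X(x)}y(\omega)\,d\omega\,dx=\int_0^1\ip{p(X+\lambda Z)}Z\,d\lambda,
\]
where $p(X)(\omega)=\int y\big(\Phi_X(X(\omega)+x)\big)\rho(x)dx$. The map $p$ is Lipschitz on $\HH$, because
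\[
|\Phi_X(x)-\Phi_{X'}(x')|\le\|\rho\|_\infty(|x-x'|+\|X-X'\|).
\]
Hence $\ell\in C^{1,1}(\Pt)$ and $D\ell=p$. By Jensen's inequality, $\|p(X)\|^2\le\int y(\Phi_X)^2d(\mu*\rho)=\|y\|^2$.

If $X\in\DA$ and $|x|\le\gamma$, H\"older's inequality gives $|\Phi_X(X(\omega)+x)-\omega|\le(2\gamma)^{2/3}\|\mu\|_{L^3}$. So $\|p(X)-y\|\le\operatorname{Lip}(y)(2\gamma)^{2/3}\|\mu\|_{L^3}$. It remains to take $y_n\to Y$ in $\HH$, and $\gamma_n\to0$ with $\operatorname{Lip}(y_n)\gamma_n^{2/3}\to0$.
\end{proof}

\section{The trajectories of the controlled Dyson equation}\label{sec:traj}

\subsection{The Lagrangian formulation}
We use the following facts on subdifferential flows \cite[Theorem 3.6, Lemmas 3.1 and 3.3]{Br}. Let $\lambda>0$, $X\in\KK$ and $b\in L^2(t_0,t_1;\HH)$. There is a unique continuous $\G:[t_0,t_1]\to\KK$, locally absolutely continuous in $(t_0,t_1)$, such that
\begin{equation}\label{ode}
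\G_s\in\DA\ \text{ and }\ \dot\G_s+\lambda A\G_s=b_s\ \text{ for a.e. }s,\qquad\G_{t_0}=X.
\end{equation}
For $s>t_0$, and also for $s=t_0$ if $X\in\DE$, the functions $\dot\G$ and $A\G$ are square integrable on $(s,t_1)$, and $E(\G)$ is absolutely continuous on $[s,t_1]$ with derivative $\ip{A\G}{\dot\G}$. Two solutions satisfy
\begin{equation}\label{contr}
\|\G_s-\G'_s\|\le\|X-X'\|+\int_{t_0}^s\|b-b'\|.
\end{equation}

Let $S_\tau$ be the flow for $\lambda=1$ and $b=0$. By \eqref{Aid}, $\frac d{d\tau}\|S_\tau X-X\|^2\le1$, as in \cite[Proposition 2.4]{BLS}. Together with \eqref{contr}, this gives, for $\lambda\le1$ and $s<s'$,
\begin{equation}\label{holder}
\|\G_{s'}-\G_s\|\le\sqrt{s'-s}\,\big(1+\|b\|_{L^2(s,s';\HH)}\big).
\end{equation}

A \emph{trajectory} is a solution to \eqref{ode} with $\lambda=1$. Its control is $a=\dot\G+A\G$, and its cost is
\[
J(\G)=\int_{t_0}^{t_1}\Big[\frac12\|a_s\|^2+F(\G_s)\Big]ds.
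\]
Trajectories end in $\DE$ and can be concatenated. We let $\cc_\tau(X,Y)$ be the infimum of $J$ over the trajectories of duration $\tau$ from $X$ to $Y$. By \eqref{holder},
\begin{equation}\label{clow}
\cc_\tau(X,Y)\ge\frac1{2\tau}\big(\|X-Y\|-\sqrt\tau\big)_+^2.
\end{equation}

We check that this is the control problem \eqref{value}. A solution to \eqref{dyson} of finite energy is a pair $m\in C([t_0,t_1];\Pt)$, $\alpha\in L^2(dm_s\,ds)$ such that, for $\psi\in C_c^\infty(\R)$ and in the sense of distributions,
\begin{equation}\label{weak}
\frac d{ds}\int\psi\,dm_s=\int\psi'\alpha_s\,dm_s+\frac12\iint\frac{\psi'(y)-\psi'(y')}{y-y'}dm_s(y)dm_s(y').
\end{equation}
By a cutoff, \eqref{weak} extends to smooth $\psi$ with $\psi,\psi',\psi''$ bounded.

\begin{proposition}\label{prop:equiv}
Solutions $(\alpha,m)$ of finite energy correspond to trajectories, with $\G_s$ the quantile function of $m_s$ and $a_s=\alpha_s\circ\G_s$.
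\end{proposition}
\begin{proof}
Along a trajectory, $m_s$ has no atoms for $s>t_0$. Composing $a_s$ with the distribution function of $m_s$ defines $\alpha_s$, and \eqref{weak} follows from Lemma~\ref{lem:A} and \eqref{sym}.

Conversely, take $\psi=P_\eps(x-\cdot)$ in \eqref{weak}. By \eqref{cauchy}, $\partial_sm^\eps+\partial_xj=0$ with $j=m^\eps H[m^\eps]+(\alpha m)^\eps$. We have $|j|+|\partial_xj|\le C_\eps((1+|\alpha|)m)^\eps$. So $s\mapsto m_s^\eps$ is absolutely continuous in $L^2\cap L^1(\log(2+|x|)dx)$, a space on which $E$ is a bounded quadratic form. Therefore, by \eqref{cauchy},
\begin{equation}\label{ent}
\frac d{ds}E(m_s^\eps)=-\int H[m_s^\eps]\,j\,dx\le\frac12\int\alpha_s^2dm_s-\frac12\int H[m_s^\eps]^2m_s^\eps\,dx.
\end{equation}
By Lemma~\ref{lem:stam}, $k(s)=E(m^\eps_s)-\frac12\int_{t_0}^s\int\alpha^2dm$ satisfies $(e^{-4k})'\ge2c_1$. Thus, for each $s>t_0$, $E(m_s^\eps)$ is bounded from above uniformly in $\eps\le1$. Also $E(m^\eps_{t_1})$ is bounded from below, since the logarithmic moments are bounded. Integrating \eqref{ent}, using \eqref{cotlar} and letting $\eps\to0$, we get $m\in L^3(\R\times(s,t_1))$.

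On $(s,t_1)$, $m$ thus solves the continuity equation with velocity $\beta=\alpha+H[m]\in L^2(dm\,ds)$. Such a curve is absolutely continuous for $W_2$ \cite[Theorem 8.3.1]{AGS}, so $\G$ is absolutely continuous in $\HH$. Differentiating $\int_0^1\psi(\G)$ gives $\ip{\psi'(\G)}{\dot\G-\beta\circ\G}=0$ at almost every time, simultaneously for a countable family of $\psi'\in C_c^\infty$ that is dense in $C_0(\R)$. As $m$ has no atoms, these $\psi'(\G)$ are dense in $\HH$. Hence $\dot\G+A\G=\alpha\circ\G$.
\end{proof}

\subsection{Reversing time}
Let $\G$ be a trajectory from $X\in\DE$ to $Y$. Run backward, it is a trajectory with control $-\dot\G+A\G$, whose cost we denote by $\check J(\G)$. Since $\frac12\|\dot\G+A\G\|^2-\frac12\|\dot\G-A\G\|^2=2\frac d{ds}E(\G)$, we have
\begin{equation}\label{rev}
J(\G)+2E(X)=\check J(\G)+2E(Y),\qquad\cc_\tau(X,Y)+2E(X)=\cc_\tau(Y,X)+2E(Y)\quad(X,Y\in\DE).
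\end{equation}
Following $S_sY$ for a time $\tau/2$ and then retracing the path shows that
\begin{equation}\label{loop}
\cc_\tau(Y,Y)\le2\big(E(Y)-E(S_{\tau/2}Y)\big)+O(\tau)\to0\quad\text{as }\tau\to0,\text{ for }Y\in\DE.
\end{equation}

\subsection{Moving the initial point}
The feedback in the next proof is taken from \cite[Theorem 6.1]{BLS}.

\begin{lemma}\label{lem:steer}
Let $\G$ be a trajectory on $[0,\sigma]$ with control $a$. Let $X\in\KK$ and $d=\|X-\G_0\|$. There is a trajectory $\G'$ on $[0,\sigma]$ from $X$ to $\G_\sigma$, with control $a'$, such that $\|\G'_s-\G_s\|\le d$ and $\|a'_s-a_s\|\le d/\sigma$.
\end{lemma}
\begin{proof}
By \eqref{contr} and Picard iteration, $\dot\G'+A\G'=a+(\G-\G')/(\sigma-s)$ has a solution on $[0,\sigma)$ starting from $X$. Monotonicity of $A$ gives $\frac d{ds}\|\G'-\G\|^2\le-2\|\G'-\G\|^2/(\sigma-s)$. Hence $\|\G'_s-\G_s\|\le d(1-s/\sigma)$, and the claims follow.
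\end{proof}

A constant $Y\in\DA$ is a trajectory with control $AY$. So, for $X\in\KK$ and $Y\in\DA$, $\cc_\sigma(X,Y)$ is finite and
\begin{equation}\label{cup}
\cc_\sigma(X,Y)\le\frac\sigma2\Big(\|AY\|+\frac{\|X-Y\|}\sigma\Big)^2+\sigma\sup_{\|Z-Y\|\le\|X-Y\|}F(Z).
\end{equation}
If the feedback acts only for a short time, no modulus of continuity of $F$ is needed.

\begin{lemma}\label{lem:move}
Let $\tau_n,\tau_n'\to\tau>0$ and $X_n,X_n'\to X$ in $\KK$. For any $Y_n$ such that $\cc_{\tau_n}(X_n,Y_n)$ is bounded,
\[
\cc_{\tau_n'}(X_n',Y_n)\le\cc_{\tau_n}(X_n,Y_n)+o(1).
\]
\end{lemma}
\begin{proof}
Take a $1/n$-optimal trajectory from $X_n$ to $Y_n$. If $\tau_n'\le\tau_n$, delete its initial part of length $\tau_n-\tau_n'$. Otherwise, let $X_n'$ follow $S$ for a time $\tau_n'-\tau_n$, at cost $o(1)$. By \eqref{holder} the new initial points still converge to $X$, so we may assume $\tau_n=\tau_n'$.

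Let $d_n=\|X_n-X_n'\|$, and apply Lemma~\ref{lem:steer} on $[0,\sigma_n]$ with $\sigma_n=d_n+1/n$. The control changes by at most $\sqrt{d_n}$ in $L^2$. By \eqref{holder}, the modified part converges uniformly to $X$, so $F$ contributes $O(\sigma_n)$ on it. The rest of the trajectory is unchanged.
\end{proof}

\section{The value function for general terminal data}\label{sec:val}

\subsection{The renormalized cost}
We now allow endpoints of infinite entropy. A continuous curve $\G:[t_0,t_1]\to\KK$ is a \emph{bridge} if, for some $r\in(t_0,t_1)$, both $\G|_{[t_0,r]}$ and the reversal of $\G|_{[r,t_1]}$ are trajectories. Interior points of a bridge lie in $\DE$. By \eqref{rev}, the defining property then holds for every $r$, and
\[
\widehat J(\G)=J(\G|_{[t_0,r]})+\check J(\G|_{[r,t_1]})-2E(\G_r)
\]
does not depend on $r$. A trajectory followed by a bridge is a bridge, and the costs $J$ and $\widehat J$ add. Every bridge splits in this way at each interior time.

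Let $\kk_\tau(X,Y)$ be the infimum of $\widehat J$ over the bridges of duration $\tau$ from $X$ to $Y$. It is symmetric, and steering $X$ and $Y$ to one point of $\DA$ shows that $\kk_\tau<\infty$. By \eqref{rev},
\begin{equation}\label{kc}
\kk_\tau(X,Y)=\cc_\tau(X,Y)-2E(Y)\qquad(X\in\KK,\ Y\in\DE).
\end{equation}
In particular, $\cc_\tau(X,Y)<\infty$ whenever $Y\in\DE$. The next lemma shows that the negative term in $\widehat J$ is of lower order when $r$ is well chosen.

\begin{lemma}\label{lem:coer}
For every bridge $\G$ on $[0,\tau]$ there is $r\in[\tau/3,2\tau/3]$ such that $\Sigma=J(\G|_{[0,r]})+\check J(\G|_{[r,\tau]})$ satisfies
\[
\widehat J(\G)\ge\Sigma-\frac12\log\frac{3(1+2\Sigma)}{c_1\tau}\qquad\text{and}\qquad\|\G_\tau-\G_0\|\le\sqrt{2\tau}\,(1+\sqrt\Sigma).
\]
\end{lemma}
\begin{proof}
Let $r$ maximize $y(s)=e^{-4E(\G_s)}$ on $[\tau/3,2\tau/3]$. By Lemma~\ref{lem:stam},
\[
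y'=4y\ip{A\G}{A\G-a}\ge2y\|A\G\|^2-2y\|a\|^2\ge2c_1-2y\|a\|^2.
\]
Hence $y(r)\ge2c_1(r-\tau/3)-4y(r)J(\G|_{[0,r]})$. Adding the same inequality for the reversed curve gives $y(r)(1+2\Sigma)\ge c_1\tau/3$, which is the first claim. The second follows from \eqref{holder} on both parts and the Cauchy-Schwarz inequality.
\end{proof}

\subsection{Continuity and terminal behavior}
For admissible $g$ we define
\begin{equation}\label{Ug}
U_g(X,t)=\inf_{Y\in\KK}\big\{\kk_{T-t}(X,Y)+g(Y)\big\}.
\end{equation}
If $g=U_T+2E$, this is the value function \eqref{value}, by \eqref{kc} and Proposition~\ref{prop:equiv}. Splitting bridges gives
\begin{equation}\label{dpp}
U_g(X,t)=\inf_{Z\in\DE}\big\{\cc_{s-t}(X,Z)+U_g(Z,s)\big\}\qquad(0<t<s<T).
\end{equation}

\begin{proposition}\label{prop:Ug}
The function $U_g$ is finite and continuous on $\KK\times(0,T)$, and $\tr U_g=g$. For each $(X,t)$ there is $M$ such that, for all small $h$, some trajectory $\G$ on $[t,t+h]$ starting from $X$ satisfies
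\begin{equation}\label{near}
J(\G)\le M\qquad\text{and}\qquad J(\G)+U_g(\G_{t+h},t+h)\le U_g(X,t)+h^2.
\end{equation}
\end{proposition}
\begin{proof}
Clearly $U_g<\infty$. Fix $(X,t)$, and let $\tau=T-t<T'<T$. Consider a bridge $\G$ on $[t',T]$ from $X'$, with $(X',t')$ close to $(X,t)$. By Lemma~\ref{lem:coer} and \eqref{adm},
\begin{equation}\label{apriori}
\widehat J(\G)+g(\G_T)\ge\Sigma-\frac12\log(1+\Sigma)-\frac{\big(C+\sqrt{2(T-t')\Sigma}\big)^2}{2T'}-C\ge c\Sigma-C',
\end{equation}
with $c>0$ and $C'$ independent of $\G$. So $U_g$ is finite, and the initial part of an $h^2$-optimal bridge satisfies \eqref{near}.

Let $(X_n,t_n)$ and $(X_n',t_n')$ converge to $(X,t)$, with $U_g(X_n,t_n)$ bounded from above. Let $Z_n$ be the position at time $s_n=t_n+\tau/4$ of a $1/n$-optimal bridge from $(X_n,t_n)$. By \eqref{apriori}, $\cc_{\tau/4}(X_n,Z_n)$ is bounded. Then \eqref{dpp} and Lemma~\ref{lem:move} give
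\[
U_g(X_n',t_n')\le\cc_{\tau/4}(X_n,Z_n)+U_g(Z_n,s_n)+o(1)\le U_g(X_n,t_n)+o(1).
\]
Taking the first sequence constant proves upper semicontinuity. Taking the second one constant then proves lower semicontinuity.

For $X\in\DE$, symmetry and \eqref{kc} give
\[
U_g(X,T-\tau)+2E(X)=\inf_{Y'}\{\cc_\tau(Y',X)+g(Y')\}.
\]
The choice $X=S_\tau Y$, $Y'=Y$ yields $\tr U_g(Y)\le g(Y)$. Conversely, suppose that $X_n\to Y$, $\tau_n\to0$ and $\cc_{\tau_n}(Y_n,X_n)+g(Y_n)$ is bounded from above. Then \eqref{clow} and \eqref{adm} force $Y_n\to Y$. As $\cc\ge0$ and $g$ is lower semicontinuous, $\tr U_g(Y)\ge g(Y)$.
\end{proof}

\section{Viscosity solutions and the comparison principle}\label{sec:comp}

\subsection{The definition and the test functions}
The Hamiltonian of \eqref{hjb} is $\Ham(X,p)=\frac12\|p\|^2+\ip p{AX}$. For $\delta\in(0,1)$ and $X\in\DA$, let
\[
\Ham^\pm_\delta(X,p)=\Ham(X,p\pm\delta AX)=\frac12\|p\|^2+(1\pm\delta)\ip p{AX}+\Big(\frac{\delta^2}2\pm\delta\Big)\|AX\|^2.
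\]

\begin{definition}\label{def}
An upper semicontinuous $u:\Pt\times(0,T)\to\R$ is a \emph{sub-solution} to \eqref{hjb} if, for all $\phi\in C^{1,1}(\Pt\times(0,T))$ and $\delta\in(0,1)$, every local maximum $(X,t)$ of $u-\delta E-\phi$ satisfies
\[
X\in\DA\quad\text{and}\quad-\partial_t\phi(X,t)+\Ham^+_\delta(X,D\phi(X,t))\le F(X).
\]
A lower semicontinuous $v:\Pt\times(0,T)\to\R$ is a \emph{super-solution} if, for all such $\phi$ and $\delta$, every local minimum $(X,t)$ of $v+\delta E-\phi$ satisfies
\[
X\in\DA\quad\text{and}\quad-\partial_t\phi(X,t)+\Ham^-_\delta(X,D\phi(X,t))\ge F(X).
\]
A \emph{solution} is a function that is both.
\end{definition}

Definition 5.1 of \cite{BLS} differs in three ways. It uses global extrema. It tests all truncations $u\wedge M$ of a sub-solution. It also includes a perturbation $\mathcal I_2(\xi,\cdot)$ with $M_2(\xi)\le\eta$, which vanishes for $\xi=\delta_0$, together with error terms that vanish as $\eta\to0$. The next proposition shows that our comparison and uniqueness results apply to the functions considered there. Existence is always meant in the sense of Definition~\ref{def}.

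\begin{proposition}
A sub-solution in the sense of \cite{BLS} is a sub-solution. A super-solution $v$ in the sense of \cite{BLS} with $v\ge-C(1+M_2)$ is a super-solution.
\end{proposition}
\begin{proof}
Let $\bar z$ maximize $u-\delta E-\phi$ on a neighborhood $N$ of $\bar z$. The topology of $\Pt$ is generated by $M_2$ and the maps $\mu\mapsto\int f\,d\mu$ with $f\in C_c^\infty$. So there is a function
\[
\zeta=Z\Big(t,M_2(\mu),\int f_1d\mu,\dots,\int f_kd\mu\Big),\qquad Z\in C_c^\infty(\R^{k+2};[0,1]),
\]
equal to $1$ near $\bar z$ and to $0$ outside $N$. Then $\tilde\phi=\phi+L(1-\zeta)(1+M_2)$ is $C^{1,1}$. Take $M=u(\bar z)$. Since $u\wedge M-\delta E-\phi\le C(1+M_2)$, the point $\bar z$ is a global maximum of $u\wedge M-\delta E-\tilde\phi$ for large $L$. Apply the definition in \cite{BLS} with $\xi=\delta_0$, and let $\eta\to0$. For $v$, use $\phi-L(1-\zeta)(1+M_2)$.
\end{proof}

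\begin{lemma}\label{lem:closed}
Fix a sign $\pm$. Let $X_n\in\DA$ converge to $X$, let $(p_n)$ be bounded, and assume $\pm\Ham_\delta^\pm(X_n,p_n)\le c+o(1)$. Then $(AX_n)$ is bounded and $X\in\DA$. If $p_n\to p$, then $\pm\Ham^\pm_\delta(X,p)\le c$.
\end{lemma}
\begin{proof}
The coefficient of $\|AX_n\|^2$ in $\pm\Ham_\delta^\pm$ is positive, so $(AX_n)$ is bounded. By the subgradient inequality, each of its weak limit points lies in $\partial E(X)$. Thus $X\in\DA$ and $AX_n\rightharpoonup AX$. The last claim follows from the weak lower semicontinuity of the norm.
\end{proof}

\begin{lemma}\label{lem:test}
The conclusions in Definition~\ref{def} remain true for all $\phi\in C^{1,1}(\HH\times(0,T))$.
\end{lemma}
\begin{proof}
Let $u-\delta E-\phi$ have a local maximum at $\bar z=(\bar X,\bar t)$, and let $(p,q)$ be the gradient of $\phi$ there. Put $Q(z)=\ip pX+qt+L|z-\bar z|^2$ for $z=(X,t)$. For large $L$, on a small closed ball $B$ around $\bar z$,
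\[
(u-\delta E-Q)(z)\le(u-\delta E-Q)(\bar z)-|z-\bar z|^2.
\]
Write $Q=L\|X\|^2+\ip YX+\pi(t)$, where $Y=p-2L\bar X$ and $\pi$ is a polynomial. Take $\ell_n$ from Lemma~\ref{lem:lin}. By Lemma~\ref{lem:vp} with $\eta=1/n$, there is $\phi_n=L\|X\|^2+\ell_n+\pi+\Psi_n$ such that $u-\delta E-\phi_n$ has a maximum on $B$, at $z_n=(X_n,t_n)$. Since $\phi_n\to Q$ uniformly on $B$, we have $z_n\to\bar z$.

Definition~\ref{def} applies to $\phi_n$ for large $n$. The gradients $D\phi_n(z_n)$ are bounded, so Lemma~\ref{lem:closed} and \eqref{cotlar} bound the laws of $X_n$ in $L^3$. Then $D\phi_n(z_n)\to p$ by Lemma~\ref{lem:lin}, and Lemma~\ref{lem:closed} gives the result. For super-solutions, change the signs of $L$ and $\Psi_n$.
\end{proof}

\subsection{The comparison principle}

\begin{theorem}\label{thm:comp}
Let $u$ be a sub-solution to \eqref{hjb}, and let $v$ be a super-solution that satisfies \eqref{lower} for some $\theta$ with \eqref{tack}. If $\tr u\le\tr v$ on $\Pe$, then $u\le v$ on $\Pe\times(0,T)$.
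\end{theorem}

Since $E$ is lower semicontinuous, the traces are ordered as soon as
\[
\liminf_{t\uparrow T}u(\nu,t)\le\liminf_{\mu\to\nu,\ t\uparrow T}v(\mu,t)\quad\text{for all }\nu\in\Pe.
\]
This holds, in particular, if $u$ and $v$ are semicontinuous up to $t=T$ and $u(\cdot,T)\le v(\cdot,T)$. For continuous $u$ and $v$, the conclusion extends to all of $\Pt$ by density. For semicontinuous functions the restriction to $\Pe$ is necessary, because a sub-solution that is raised at one point of infinite entropy remains a sub-solution.

The proof has three parts. We show that the cost of any trajectory bounds the decrease of $u$ along it. We then construct a trajectory along which $v$ decreases by almost its cost. Finally, \eqref{tack} prevents this trajectory from escaping to infinity.

\begin{proposition}\label{prop:sub}
If $u$ is a sub-solution and $\G$ is a trajectory on $[t_0,t_1]\subset(0,T)$ with $\G_{t_0}\in\DE$, then
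\begin{equation}\label{subopt}
u(\G_{t_0},t_0)\le J(\G)+u(\G_{t_1},t_1).
\end{equation}
\end{proposition}
\begin{proof}
Fix $\delta\in(0,1)$, and set $w=u-\delta E$ and $\zeta_s=(\G_s,s)$. The curve $\zeta$ is compact. So there are $\rho>0$ and $M$ such that its closed $\rho$-neighborhood $B$ in $\KK\times\R$ lies in $\KK\times(0,T)$, $w\le M$ on $B$, and $F(Y)\le F(\G_s)+\delta$ whenever $\|Y-\G_s\|\le\rho$. Let
\[
l(s)=\frac12\|a_s+\delta A\G_s\|^2+F(\G_s)+\delta,\qquad M'=w(\zeta_{t_0})-\int_{t_0}^{t_1}l\,ds-1.
\]
For $\eps>0$ with $2\eps(M-M')<\rho^2$, consider the absolutely continuous function
\[
f(s)=\sup_{z\in B}\Big\{w(z)-\frac{|z-\zeta_s|^2}{2\eps}\Big\}.
\]
We claim that $f'(s)\ge-l(s)$ for a.e.\ $s$ such that $f(s)>M'$.

Fix such an $s$ at which $f$ and $\G$ are differentiable and \eqref{ode} holds. Lemma~\ref{lem:vp} with $\eta=1/n$ gives maximizers $z_n=(Y_n,r_n)$ of perturbed problems, and they form a maximizing sequence for $f(s)$. For large $n$ we have $|z_n-\zeta_s|<\rho$. Put $(p_n,q_n)=(z_n-\zeta_s)/\eps$. By Lemma~\ref{lem:test},
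\[
-q_n+\Ham_\delta^+(Y_n,p_n+e_n)\le F(\G_s)+\delta,\qquad\text{where }e_n\to0.
\]
This bounds $(AY_n)$, so $e_n$ contributes $o(1)$. Monotonicity gives $\ip{p_n}{AY_n}\ge\ip{p_n}{A\G_s}$. Hence
\[
q_n+\ip{p_n}{\dot\G_s}\ge\frac12\|p_n\|^2+\ip{p_n}{a_s+\delta A\G_s}-F(\G_s)-\delta-o(1)\ge-l(s)-o(1).
\]
Using $z_n$ as a competitor for $f(s+h)$, with $h>0$, gives
\[
f(s+h)-f(s)\ge q_nh+\ip{p_n}{\G_{s+h}-\G_s}-\frac{|\zeta_{s+h}-\zeta_s|^2}{2\eps}-o(1)\quad\text{as }n\to\infty.
\]
Since $\|p_n\|\le\rho/\eps$, the claim follows by letting $n\to\infty$ and then $h\to0$.

As $f(t_0)\ge w(\zeta_{t_0})$, the claim shows that $f$ never reaches $M'$ and that $f(t_1)\ge w(\zeta_{t_0})-\int l$. By upper semicontinuity, $\limsup_{\eps\to0}f(t_1)\le w(\zeta_{t_1})$. Finally, let $\delta\to0$.
\end{proof}

\begin{corollary}\label{cor:sub}
If $u$ is a sub-solution, then for $X\in\DE$, $Y\in\KK$ and $t\in(0,T)$,
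\begin{equation}\label{subtr}
u(X,t)+2E(X)\le\cc_{T-t}(Y,X)+\tr u(Y).
\end{equation}
Moreover,
\begin{equation}\label{fatou}
\lim_{t\uparrow T}u(Y,t)=\tr u(Y)-2E(Y)\quad\text{for every }Y\in\DE.
\end{equation}
\end{corollary}
\begin{proof}
Let $(Y_n,t_n)\to(Y,T)$, with $Y_n\in\DE$, realize $\tr u(Y)$. By \eqref{subopt} and \eqref{rev},
\[
u(X,t)+2E(X)\le\cc_{t_n-t}(Y_n,X)+u(Y_n,t_n)+2E(Y_n).
\]
Lemma~\ref{lem:move} gives \eqref{subtr}. Taking $X=Y$ and using \eqref{loop} bounds the upper limit in \eqref{fatou}. The bound for the lower limit follows from \eqref{trace}.
\end{proof}

For super-solutions we aim at near-minimizers of an inf-convolution. This is the extremal shift method of \cite{KS,CLSS}; Averboukh and Volkov \cite{AV} use such regularizations on Wasserstein space for functions that are uniformly continuous on bounded sets. The method produces a trajectory that only passes \emph{near} points where $v$ is small, which is not enough when $v$ is merely lower semicontinuous. The term in $\|AX\|^2$ of $\Ham^-_\delta$ lets us land exactly on one of these points.

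\begin{proposition}\label{prop:super}
Let $v$ be a super-solution, $\bar z=(X,t_0)\in\DE\times(0,T)$ and $\kappa\in(0,1)$. There are $t_1\in(t_0,T)$ and a trajectory $\G$ on $[t_0,t_1]$, starting from $X$, such that
\[
J(\G)\le2\qquad\text{and}\qquad J(\G)+v(\G_{t_1},t_1)\le v(\bar z)+\kappa(t_1-t_0).
\]
\end{proposition}
\begin{proof}
Let $\kappa'=\kappa/9$. Choose $\rho\in(0,\frac12)$ so that $B=\{z\in\KK\times\R:|z-\bar z|\le3\rho\}$ lies in $\KK\times(0,T)$ and, on $B$,
\[
v\ge v(\bar z)-1,\qquad E\ge E(X)-1,\qquad|F-F(X)|\le\kappa'.
\]
Fix $h>0$ with $h+3\sqrt h\le\rho$, and let $\delta=\kappa'h/30$. Then $w=v+\delta E\ge w(\bar z)-\frac32$ on $B$. For $0<\eps\le\rho^2/4$, set
\[
w_\eps(\zeta)=\inf_{z\in B}\Big\{w(z)+\frac{|\zeta-z|^2}{2\eps}\Big\}.
\]

\emph{Step 1: the construction.} Let $N$ be a large even integer, $\sigma=h/N\le\sqrt\eps$ and $s_j=t_0+j\sigma$. In this step, constants in $O(\cdot)$ may depend on $\eps$ and $\delta$, but not on $N$ or $j$. We construct points $Y_j\in\DA$, vectors $p_j\in\HH$ and a solution to
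\[
\dot\G+(1-\delta)A\G=b,\qquad\G_{t_0}=X,\qquad b=-p_j\ \text{ on }(s_j,s_{j+1}),
\]
such that $\zeta_j=(\G_{s_j},s_j)$ satisfies, for $0\le j\le N$,
\begin{equation}\label{ind}
w_\eps(\zeta_j)+\sigma\sum_{i<j}\Big[\frac12\|p_i\|^2+\frac\delta2\|AY_i\|^2+F(Y_i)\Big]\le w(\bar z)+\frac{\eps j}N.
\end{equation}
This holds for $j=0$. Whenever it holds for $j$, the lower bound on $w$ and \eqref{holder} give
\begin{equation}\label{budget}
\int_{t_0}^{s_j}\|b\|^2ds+\delta\sigma\sum_{i<j}\|AY_i\|^2\le4,\qquad|(\G_s,s)-\bar z|\le\rho\ \text{ for }s\le s_j.
\end{equation}

Assume \eqref{ind} for some $j<N$. Apply Lemma~\ref{lem:vp} to the problem defining $w_\eps(\zeta_j)$, with a perturbation such that $\Psi\le\sigma^2$ and $\|D\Psi\|\le\sigma$ on $B$. The perturbed problem has a minimizer $z_j=(Y_j,r_j)$, and
\begin{equation}\label{nearmin}
w(z_j)+\frac{|\zeta_j-z_j|^2}{2\eps}\le w_\eps(\zeta_j)+\sigma^2.
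\end{equation}
It follows that $|\zeta_j-z_j|\le2\sqrt\eps\le\rho$, so $z_j$ is interior to $B$. Put $(p_j,q_j)=(\zeta_j-z_j)/\eps$. By Lemma~\ref{lem:test},
\[
-q_j+\Ham^-_\delta\big(Y_j,p_j-D\Psi(Y_j)\big)\ge F(Y_j).
\]
Hence $\|AY_j\|=O(1)$, and
\begin{equation}\label{qj}
q_j\le\frac12\|p_j\|^2+(1-\delta)\ip{p_j}{AY_j}-\frac\delta2\|AY_j\|^2-F(Y_j)+O(\sigma).
\end{equation}
On $(s_j,s_{j+1})$, the monotonicity of $A$ and \eqref{holder} give
\begin{align*}
\frac d{ds}\frac{|(\G_s,s)-z_j|^2}{2\eps}&\le\frac{s-r_j}\eps-\frac1\eps\ip{\G_s-Y_j}{p_j+(1-\delta)AY_j}\\
&=q_j-\|p_j\|^2-(1-\delta)\ip{p_j}{AY_j}+O(\sqrt\sigma).
\end{align*}
Use $z_j$ as a competitor for $w_\eps(\zeta_{j+1})$. With \eqref{nearmin} and \eqref{qj} we obtain
\[
w_\eps(\zeta_{j+1})\le w_\eps(\zeta_j)-\sigma\Big[\frac12\|p_j\|^2+\frac\delta2\|AY_j\|^2+F(Y_j)\Big]+O(\sigma^{3/2}).
\]
For large $N$ the error is at most $\eps/N$, which completes the induction.

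\emph{Step 2: the stopping time.} By \eqref{budget} with $j=N$, there is $j\in[N/2,N)$ such that
\begin{equation}\label{goodj}
\|AY_j\|^2\le\frac8{\delta h}.
\end{equation}
This bound does not depend on $\eps$. The curve $\G$ is a trajectory with control $a=b+\delta A\G$. Since $\frac d{ds}E(\G)\le\|b\|^2-\frac14\|A\G\|^2$, \eqref{budget} gives $\int\|A\G\|^2\le20$. Thus $\frac12\int\|a\|^2\le\frac12\int\|b\|^2+14\delta$ on $(t_0,s_j)$. Combining this with \eqref{ind}, \eqref{nearmin} and the bounds for $E$ and $F$ on $B$, we find
\[
\cc_{s_j-t_0}(X,\G_{s_j})+v(z_j)\le v(\bar z)+2\kappa'h+15\delta+2\eps=v(\bar z)+\tfrac52\kappa'h+2\eps.
\]

\emph{Step 3: reaching $z_j$.} We now let $\eps\to0$ along a sequence for which $s_j-t_0$ converges in $[h/2,h]$. By \eqref{cup}, \eqref{goodj} and $\|\G_{s_j}-Y_j\|\le2\sqrt\eps$, we have $\cc_{\sqrt\eps}(\G_{s_j},Y_j)\to0$. Also $|r_j-s_j|\le2\sqrt\eps$, and the costs above are bounded because $v(z_j)\ge v(\bar z)-1$. Concatenation and Lemma~\ref{lem:move} therefore give, for small $\eps$,
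\[
\cc_{r_j-t_0}(X,Y_j)+v(Y_j,r_j)<v(\bar z)+3\kappa'h\le v(\bar z)+\kappa(r_j-t_0).
\]
Take $t_1=r_j$ and a nearly optimal trajectory from $X$ to $Y_j$. Its cost is at most $1+\kappa(t_1-t_0)\le2$.
\end{proof}

For a curve $\G$ on $[t_0,t^*)$ that is a trajectory on each $[t_0,s]$, we write $J(s)=J(\G|_{[t_0,s]})$. With $v$, $\bar z$ and $\kappa$ as above, we call $s$ \emph{good} if
\begin{equation}\label{good}
J(s)+v(\G_s,s)\le v(\bar z)+\kappa(s-t_0).
\end{equation}

\begin{lemma}\label{lem:max}
In the setting of Proposition~\ref{prop:super}, there are $t^*\in(t_0,T]$ and such a curve, starting from $X$, with the following properties.
\begin{enumerate}
\item[(a)] The good times accumulate at $t^*$.
\item[(b)] For every $s<t^*$ there is a good $s'\le s$ with $J(s)\le J(s')+2$.
\item[(c)] If $t^*<T$, then $J(s)\to\infty$ as $s\uparrow t^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
Applying Proposition~\ref{prop:super} countably many times in succession gives a curve with (a) and (b). Order such curves by extension. The union of a chain satisfies (a) and (b), so Zorn's lemma gives a maximal curve. Suppose that $t^*<T$ and that $J$ is bounded. Then $\G$ extends to a trajectory on $[t_0,t^*]$, with $\G_{t^*}\in\DE$. By (a) and lower semicontinuity, \eqref{good} holds at $t^*$. Restarting the construction there contradicts maximality.
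\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
Fix $\bar z=(X,t_0)\in\DE\times(0,T)$ and $\kappa\in(0,1)$, and take $\G$ from Lemma~\ref{lem:max}. Let $R(s)=\max_{[t_0,s]}\|\G\|$. By (b) and \eqref{lower},
\[
J(s)\le C+R(s)\theta(R(s))\qquad\text{for all }s<t^*.
\]
Suppose that $R$ is unbounded. For large $k$, let $\tau_k$ be the first time at which $\|\G\|=2^k$. By \eqref{holder}, $2^k\le\sqrt{\tau_{k+1}-\tau_k}\,\big(1+\sqrt{2J(\tau_{k+1})}\big)$. So, for some $c>0$,
\[
\tau_{k+1}-\tau_k\ge\frac{c\,2^{k+1}}{\theta(2^{k+1})}\ge c\int_{2^{k+1}}^{2^{k+2}}\frac{dr}{\theta(r)}.
\]
Since $\tau_k\le T$, this contradicts \eqref{tack}.

Thus $R$ and $J$ are bounded, $t^*=T$, and $\G$ extends to a trajectory on $[t_0,T]$. Its endpoint $Y$ lies in $\DE$, and $E(\G_s)\to E(Y)$. Let $s\uparrow T$ along good times. Using \eqref{rev} and then \eqref{subtr}, we get
\[
v(\bar z)+\kappa T\ge J(\G)-2E(Y)+\tr v(Y)\ge\cc_{T-t_0}(Y,X)-2E(X)+\tr u(Y)\ge u(\bar z).
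\]
It remains to let $\kappa\to0$.
\end{proof}

\section{The classification of solutions}\label{sec:class}

\subsection{The viscosity properties of the value function}

\begin{proposition}\label{prop:visc}
An upper semicontinuous $u:\KK\times(0,T)\to\R$ that satisfies \eqref{subopt} for all trajectories starting in $\DE$ is a sub-solution. For admissible $g$, the function $U_g$ is a solution.
\end{proposition}
\begin{proof}
Let $(X,t)$ be an extremum as in Definition~\ref{def}. It lies in $\DE\times(0,T)$, since $\DE$ is dense. Let $(p,q)$ be the gradient of $\phi$ there. Along a trajectory from $(X,t)$,
\[
\Big|\phi(\G_{t+h},t+h)-\phi(X,t)-\int_t^{t+h}\big(\ip p{\dot\G}+q\big)ds\Big|\le R_h:=Ch^2+Ch\int_t^{t+h}\|\dot\G\|^2ds.
\]

For the first claim, solve $\dot\G+(1+\delta)A\G=-p$ from $(X,t)$. This is a trajectory with control $a=-p-\delta A\G$, and $R_h=o(h)$. By \eqref{subopt} and the maximality of $(X,t)$,
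\[
0\le\int_t^{t+h}\Big[\frac12\|a\|^2+\ip{p+\delta A\G}{a-A\G}+F(\G)+q\Big]ds+o(h).
\]
The integrand equals $-\Ham_\delta^+(\G,p)+F(\G)+q$. So there are $s_n\downarrow t$ with $\Ham^+_\delta(\G_{s_n},p)\le F(X)+q+o(1)$, and Lemma~\ref{lem:closed} applies. By \eqref{dpp}, $U_g$ is a sub-solution.

Now let $(X,t)$ be a local minimum of $U_g+\delta E-\phi$. Take $\G$, which depends on $h$, from \eqref{near}. By \eqref{holder} it stays within $O(\sqrt h)$ of $X$, so
\begin{equation}\label{sup}
\int_t^{t+h}\Big[\frac12\|a\|^2+\ip{p-\delta A\G}{a-A\G}+F(\G)+q\Big]ds\le h^2+R_h.
\end{equation}
The part of the integrand that is quadratic in $(a,A\G)$ is at least $\frac{1-\delta}2\|a\|^2+\frac\delta2\|A\G\|^2$. For small $h$ it absorbs the integral in $R_h$. This gives $\int_t^{t+h}(\|a\|^2+\|A\G\|^2)=O(h)$, and hence $R_h=O(h^2)$. Minimizing over $a$, we see that the integrand in \eqref{sup} is at least $-\Ham^-_\delta(\G,p)+F(\G)+q$. So there are $X_h\to X$ with $-\Ham^-_\delta(X_h,p)\le-F(X)-q+o(1)$, and Lemma~\ref{lem:closed} applies again.
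\end{proof}

\subsection{Uniqueness without growth conditions}

\begin{theorem}\label{thm:class}
\leavevmode
\begin{enumerate}
\item[(i)] For every admissible $g$, the function $U_g$ of \eqref{Ug} is a solution to \eqref{hjb} with trace $g$.
\item[(ii)] Assume $F\le C(1+M_2)$. If $u_1$ and $u_2$ are any two solutions with $\tr u_1\le\tr u_2$ on $\Pt$, then $u_1\le u_2$ on $\Pt\times(0,T)$.
\item[(iii)] Assume that $F$ is bounded. Then $g\mapsto U_g$ is a bijection from the admissible data onto the set of all solutions to \eqref{hjb}, and its inverse is $u\mapsto\tr u$.
\end{enumerate}
\end{theorem}

The reason for (ii) is that, for a solution, the curve of Lemma~\ref{lem:max} is almost minimizing between its own endpoints. Such a curve cannot escape to infinity, whatever the size of the solution.

\begin{proof}
Part (i) follows from Propositions~\ref{prop:Ug} and~\ref{prop:visc}. By continuity and density, (ii) follows if every solution $u$ satisfies
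\begin{equation}\label{rep}
u(X,t_0)+2E(X)=\inf_{Y\in\KK}\big\{\cc_{T-t_0}(Y,X)+\tr u(Y)\big\}\qquad(X\in\DA,\ 0<t_0<T).
\end{equation}
One inequality is \eqref{subtr}. For the other, take $\G$ from Lemma~\ref{lem:max} with $v=u$, and let $\check J(s)=\check J(\G|_{[t_0,s]})$. At a good time $s>t_0$, \eqref{good} and \eqref{subopt} give $J(s)\le\cc_{s-t_0}(X,\G_s)+\kappa T$. By \eqref{rev}, \eqref{cup} and the growth of $F$, there is $C_0$ such that
\[
\check J(s)\le\cc_{s-t_0}(\G_s,X)+\kappa T\le C_0(1+\|\G_s\|^2)\quad\text{for all good }s\ge\tfrac12(t_0+t^*).
\]
Fix $t'\in(\frac12(t_0+t^*),t^*)$ with $8C_0(t^*-t')\le1$. For $s>t'$, \eqref{holder} applied to the reversed curve gives
\[
\|\G_s\|^2\le2\big(\|\G_{t'}\|+\sqrt T\big)^2+4(t^*-t')\check J(s).
\]
These two inequalities bound $\check J$ at good times. Since $\check J$ is nondecreasing, it is bounded on $[t_0,t^*)$. By \eqref{holder}, $\G_s$ has a limit $Y$ as $s\uparrow t^*$, and the reversed curve is a trajectory from $Y$ to $X$ with cost $\lim\check J(s)$.

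If $t^*<T$, then $u(\G_s,s)\to u(Y,t^*)$. So $J$ is bounded by \eqref{good}, contrary to Lemma~\ref{lem:max}(c). Hence $t^*=T$. By \eqref{rev}, at good times,
\[
u(X,t_0)+2E(X)+\kappa T\ge\check J(s)+u(\G_s,s)+2E(\G_s).
\]
As $s\uparrow T$, the lower limit of the right side is at least $\cc_{T-t_0}(Y,X)+\tr u(Y)$. Letting $\kappa\to0$ proves \eqref{rep}.

For (iii), let $u$ be a solution and $g=\tr u$. This function is lower semicontinuous by definition, and it is not identically $\infty$ by \eqref{rep}. Fix $X\in\DA$ and $\tau\in(0,T)$. Since $F$ is bounded, \eqref{subtr} and \eqref{cup} give
\[
g(Y)\ge-\frac{\|Y\|^2}{2\tau}-C_\tau(1+\|Y\|).
\]
Taking $\tau\in(T',T)$ yields \eqref{adm}. So $g$ is admissible, and $u=U_g$ by (i) and (ii).
\end{proof}

\subsection{The characterization of the value function}
For the problem \eqref{value}, the terminal condition needs to be imposed only pointwise, and only on $\Pe$.

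\begin{corollary}\label{cor:value}
Let $U_T:\Pt\to(-\infty,\infty]$ be lower semicontinuous and finite somewhere on $\Pe$. Assume that $U_T+\lambda M_2$ is bounded from below for some $\lambda<1/(2T)$. Then the value function $U$ is a solution to \eqref{hjb}, $U\ge-C(1+M_2)$, and
\begin{equation}\label{term}
\lim_{t\uparrow T}U(\nu,t)=U_T(\nu)\quad\text{for every }\nu\in\Pe.
\end{equation}
A solution $V$ with the same limits \eqref{term} equals $U$ in each of the following cases:
\begin{enumerate}
\item[(a)] $V$ satisfies \eqref{lower} for some $\theta$ with \eqref{tack};
\item[(b)] $F\le C(1+M_2)$, and $\liminf_{\mu\to\nu,\,t\uparrow T}V(\mu,t)>-\infty$ for each $\nu\in\Pt$.
\end{enumerate}
\end{corollary}
\begin{proof}
The function $g=U_T+2E$ is admissible and $U=U_g$. The lower bound follows from \eqref{clow}, and \eqref{term} follows from \eqref{fatou}. By \eqref{fatou} again, $\tr V=g$ on $\Pe$. In case (a), apply Theorem~\ref{thm:comp} in both directions. In case (b), the lower semicontinuity of $E$ gives $\tr V=\infty=g$ outside $\Pe$, and Theorem~\ref{thm:class}(ii) applies.
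\end{proof}

The corollary covers every continuous terminal cost with the stated lower bound. It also covers the problem of reaching any closed set that meets $\Pe$; a single point gives the target problem of \cite{BLS}.

\subsection{The optimality of the assumptions}

\begin{proposition}
Let $\theta:[0,\infty)\to[1,\infty)$ be continuous and nondecreasing, with $\int_0^\infty dr/\theta(r)<\infty$.
\begin{enumerate}
\item[(i)] For $F=0$, there is a super-solution $v$, continuous on $\Pt\times[0,T]$, that satisfies \eqref{lower}, vanishes at $t=T$ and takes negative values. Thus comparison with the solution $0$ fails.
\item[(ii)] For some continuous $F$ with $0\le F\le\frac12\theta(\sqrt{M_2})^2$, there are two different solutions, continuous on $\Pt\times[0,T]$, that agree at $t=T$.
\item[(iii)] For $F=0$, there are two different bounded solutions with the same lower limit at every point $(\nu,T)$.
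\end{enumerate}
\end{proposition}

With $\theta(r)=(1+r)^{1+\gamma}$, part (ii) shows that Theorem~\ref{thm:class}(ii) fails under the assumption $F\le C(1+M_2)^{1+\gamma}$, for every $\gamma>0$.

\begin{proof}
For (i) and (ii) we use functions $f(x,t)$ of the mean $x=\ip X1$, with $f\in C^1(\R\times(0,T))$. Consider a local maximum of $f-\delta E-\phi$ or a local minimum of $f+\delta E-\phi$. By convexity of $E$, at that point $X\in\DA$, $D\phi\pm\delta AX=\partial_xf$ and $\partial_t\phi=\partial_tf$. Since $\ip{AX}1=0$,
\[
-\partial_t\phi+\Ham_\delta^\pm(X,D\phi)=-\partial_tf+\tfrac12(\partial_xf)^2.
\]
Extend $\theta$ by $\theta(0)$ to the negative half-line, and let $\Theta(x)=\int_0^x\theta$.

(i) Define $\xi(t)$ by $T-t=2\int_{\xi(t)}^\infty dr/\theta(r)$, and let $f=\Theta(\xi(t))-\Theta(x)$. Where $f\le0$,
\[
-\partial_tf+\tfrac12(\partial_xf)^2=\tfrac12\big(\theta(x)^2-\theta(\xi(t))^2\big)\ge0.
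\]
So $v=f\wedge0$ is a super-solution. It is negative for $x>\xi(t)$, and it satisfies \eqref{lower} because $|x|\le\|X\|$. Since $\xi(t)\to\infty$ as $t\uparrow T$, it vanishes near each point $(\nu,T)$.

(ii) Let $F=\frac12\theta(x)^2$. Both
\[
f_0=-\Theta(x)\qquad\text{and}\qquad f_1=-\Theta(x)+\int_x^\infty\big(\sqrt{\theta^2+2}-\theta\big)dr-(T-t)
\]
are solutions. The integral converges because its integrand is at most $1/\theta$. The minimum $f_0\wedge f_1$ is a super-solution. It inherits \eqref{subopt}, so it is also a sub-solution by Proposition~\ref{prop:visc}. It equals $f_0$ at $t=T$, but is smaller for $t<T$ and large $x$.

(iii) Let $U_T=-\min(E^+,1)$. Then $g=U_T+2E$ is a continuous increasing function of $E$, and it is admissible. By \eqref{value}, $-1\le U_g\le0$. By \eqref{fatou}, $U_g(\nu,t)\to U_T(\nu)$ on $\Pe$, so $U_g$ is not the constant solution $-1$. The set $\{1\le E<\infty\}$ is dense in $\Pt$, as one sees by spreading a small mass over a very short interval. Hence the lower limit of $U_g$ at every point $(\nu,T)$ is $-1$.
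\end{proof}

\end{document}
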